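\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\im}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of rigidity for critical $L$-values in Hida families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pollack and Serban proved that if a branch of the two-variable $p$-adic $L$-function of a Hida family vanishes at infinitely many critical points, then it vanishes along a translate of a formal subtorus. We give a short proof by counting zeroes of power series in one variable. Since $\Zp[[z]]$ is Noetherian, a translate of a fixed subtorus either lies in the zero locus or meets it in a bounded number of points. Galois conjugation supplies more points than this bound allows. No theorem of Manin--Mumford or Tate--Voloch type is used.
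\end{abstract}

\maketitle

\section{Introduction}

Let $f$ vary over the classical eigenforms in a $p$-adic Hida family, and consider the critical values $L(f,\chi,j)$ with $\chi$ of $p$-power conductor. Greenberg \cite{Greenberg} suggested that only finitely many of them should be zero, once the zeroes imposed by the sign of a functional equation are set aside. When the family has rank one over the Iwasawa algebra, these values are interpolated by finitely many power series $L_{p,i}(w,T)\in\Zp[[w,T]]$, the branches of the two-variable $p$-adic $L$-function. The coordinates depend on a topological generator $\gamma$ of $1+p\Zp$ (of $1+4\Z_2$ if $p=2$), and we call the points of interpolation \emph{critical points}.

The purpose of this note is to give a short proof of the following theorem of Pollack and Serban \cite[Theorem 1.1]{PS}.

\begin{theorem}\label{thm:intro}
Suppose that $L_{p,i}(w,T)$ vanishes at infinitely many critical points. Then there are $M,N\in\Zp$ and $\xi\in\mu_{p^\infty}$ such that one of
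$$
\gamma^{M}(w+1)^N-\xi(T+1),\qquad \gamma^{M}(w+1)-\xi(T+1)^N
$$
divides $L_{p,i}(w,T)$ in $\Zp[\xi][[w,T]]$.
\end{theorem}

As in \cite{PS}, such divisors are called \emph{toroidal factors}. We also recover the more precise value of $M$ given in \cite[Theorem 4.4]{PS}; see Theorem \ref{thm:main}.

We know of two earlier routes to Theorem \ref{thm:intro}. The proof in \cite{PS}, modelled on \cite{SerbanBianchi}, passes to a $p$-adic limit of the weights. This turns the given zeroes into approximate zeroes at torsion points, to which Serban's formal Tate--Voloch theorem \cite[Theorem 1.3]{SerbanInf} applies. That theorem is proved by reducing modulo a uniformizer and estimating valuations near the boundary of the polydisk, and is close to work of Monsky \cite[\S2]{Monsky}. Alternatively, the essential case, in which the conductors are unbounded, follows from \cite[Theorem 1.1]{SerbanUnlikely}. The proof there studies the stabilizer of an irreducible formal subscheme and inducts on its dimension. To obtain an explicit factor one must then classify formal subtori.

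Our proof looks only at the curves $T+1=c(w+1)^N$, and consists of two observations.
\begin{itemize}
\item For fixed $N$, the restrictions of a power series to these curves form a family over the Noetherian ring $\Zp[[c-1]]$. Hence those restrictions which are not identically zero have boundedly many zeroes.
\item If there are infinitely many critical zeroes then, for a suitable $N$ and up to exchanging the variables, arbitrarily many zeroes lie on a single such curve. When the conductors are unbounded, they are found among the Galois conjugates of one zero.
\end{itemize}
The first bound is uniform in $c$, and the weight enters only through $c$. So no limit of weights is taken, and approximate zeroes never appear. Nor do we need reduction modulo $p$, irreducible components, dimension theory or formal groups. The tools are Weierstrass preparation in one variable, the Noetherian property of $\Zp[[z]]$, the compactness of $\Zp$, and the irreducibility of the $p$-power cyclotomic polynomials over $\Qp$. Serban's theorems also treat higher dimensions and $p$-adic proximity, which Theorem \ref{thm:intro} does not require and which we do not reprove.

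Each ingredient has a history, and what we contribute is their combination. Playing Galois conjugates against a bound on intersections goes back to the work of Ihara, Serre and Tate reported in \cite{Lang}. P\"utz \cite[\S3.1]{Putz}, following Schmidt, does this with auxiliary one-variable series for graphs of Laurent series on the $p$-adic unit circle. The exponent $N$ is found by compactness, as in \cite{SerbanInf}. The fact that Galois conjugation can translate a point by torsion is also the basis of \cite[\S2.2]{SerbanUnlikely}, where it is traced to a lemma of Voloch. Finally, bounding zeroes in a family by means of the ideal of Taylor coefficients is an idea of Bautin \cite{Bautin}, familiar in the $p$-adic setting from Denef and van den Dries \cite{DvdD}.

Sections \ref{sec:padic} and \ref{sec:nonvanishing} recall the standard facts on $L$-functions which are also the starting point of \cite{PS}. The proof is in section \ref{sec:rigidity}. In section \ref{sec:excluding}, which is not needed for Theorem \ref{thm:intro}, we derive the numerical criterion behind the computations of \cite[Theorem 1.2]{PS}, together with an explicit bound on conductors.

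\section{Background on $p$-adic $L$-functions}\label{sec:padic}

We keep the setting of \cite[\S2]{PS}. Thus $p$ is any prime, embeddings of $\overline{\mathbb{Q}}$ into $\mathbb{C}$ and $\overline{\mathbb{Q}}_p$ are fixed, and the Hida family has rank one over the Iwasawa algebra. Its classical members $f=f_{k,\epsilon}$ are indexed by a weight $k\geq2$ and a nebentype $\epsilon$ of $p$-power conductor. Each has level divisible by $p$, and $a_p(f)$ is a $p$-adic unit.

Let $1\leq j\leq k-1$. Let $\chi$ be a primitive character of $p$-power conductor such that $x^{j-1}\chi(x)=x^i$ for all roots of unity $x\in\Zp^\times$. The corresponding critical point is
\begin{equation}\label{eqn:critical}
P=\bigl(\gamma^{k-2}\epsilon(\gamma)-1,\ \gamma^{j-1}\chi(\gamma)-1\bigr),
\end{equation}
and we call it \emph{central} if $j=k/2$. By the interpolation property (see \cite[Chapter I, \S14]{MTT} and \cite[\S3.5]{EPW}), we have $L_{p,i}(P)=0$ if and only if
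\begin{equation}\label{eqn:interp}
\left(1-\frac{\chi(p)p^{j-1}}{a_p(f)}\right)L(f,\chi^{-1},j)=0.
\end{equation}
Here $\chi(p)=0$ unless $\chi$ is trivial. Since $\gamma$ has infinite order, $P$ determines $k$, $j$, $\epsilon(\gamma)$ and $\chi(\gamma)$. Infinitely many critical values therefore give infinitely many critical points.

\section{Background on non-central $L$-values}\label{sec:nonvanishing}

It is well known that the non-central critical values of a newform are non-zero (compare \cite[Proposition 3.1]{PS}). We recall the proof, keeping track of the Euler factors in \eqref{eqn:interp}.

\begin{prop}\label{prop:central}
If $L_{p,i}$ vanishes at the point \eqref{eqn:critical}, then $k-2j\in\{0,1,2\}$. If moreover $f$ is new away from $p$, then $j=k/2$.
\end{prop}

\begin{proof}
Let $g$ be the newform attached to $f\otimes\chi^{-1}$. The $L$-function of a weight $k$ newform has no zero with $\mathrm{Re}(s)\geq\frac{k+1}{2}$. This follows from the Euler product in the open half-plane, and is the theorem of Jacquet and Shalika \cite{JS} on its boundary. By the functional equation, $L(g,j)$ is a non-zero multiple of $L(\bar g,k-j)$. Hence $L(g,j)=0$ forces $j=k/2$.

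Next, $L(f,\chi^{-1},s)$ is $L(g,s)$ times finitely many factors $1-\beta\ell^{-s}$, with $\beta$ an inverse root of the Euler polynomial of $g$ at $\ell$. For any weight $k$ newform these inverse roots satisfy $|\beta|^2\in\{\ell^{k-1},\ell^{k-2}\}$, by \cite[Th\'eor\`eme 8.2]{Deligne} and \cite[Theorem 4.6.17]{Miyake}. So $\beta=\ell^j$ forces $k-2j\in\{1,2\}$. If $f$ is new away from $p$, only $\ell=p$ occurs. As $f$ is ordinary, its local component at $p$ is a constituent of a principal series, and $\beta$ is a root of unity times $a_p(f)$ or $p^{k-1}/a_p(f)$. Then $\beta=p^j$ would give $j\in\{0,k-1\}$, which is incompatible with $1\leq j<k/2$.

Lastly, the first factor of \eqref{eqn:interp} vanishes only if the unit $a_p(f)$ equals $p^{j-1}$. In that case $j=1$ and $1=|a_p(f)|^2\in\{p^{k-1},p^{k-2}\}$, so that $k=2=2j$.
\end{proof}

\section{Rigidity results}\label{sec:rigidity}

Let $\im$ be the open unit disk in $\overline{\mathbb{Q}}_p$. For $N\in\Zp$, the binomial series $(w+1)^N\in\Zp[[w]]$ defines an endomorphism $x\mapsto x^N$ of the group $1+\im$, whose restriction to $\mu_{p^m}$ depends only on $N$ modulo $p^m$. We use Weierstrass preparation \cite[Theorem 7.3]{Washington} in the following form.

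\begin{theorem}\label{thm:weierstrass}
Let $\calO$ be the ring of integers of a finite extension of $\Qp$, and let $h=\sum h_nw^n\in\calO[[w]]$ be non-zero. If $h_\lambda$ has minimal valuation among the coefficients, then $h$ has at most $\lambda$ zeroes in $\im$.
\end{theorem}

The rigidity statement concerns arbitrary power series. It contains \cite[Proposition 4.2]{PS}.

\begin{prop}\label{prop:rigidity}
Let $F\in\Zp[[w,T]]$, and let $\Sigma$ be an infinite set of zeroes of $F$ of the form
\begin{equation}\label{eqn:point}
(\gamma^a\zeta-1,\ \gamma^b\zeta'-1),\qquad a,b\in\Zp,\quad \zeta,\zeta'\in\mu_{p^\infty}.
\end{equation}
Assume that infinitely many pairs $(\zeta,\zeta')$ occur, or that the pairs $(a,b)$ lie on finitely many affine lines in $\Qp^2$. Then for some point \eqref{eqn:point} of $\Sigma$ and some $N\in\Zp$, the series $F$ is divisible in $\Zp[\xi][[w,T]]$ by one of
\begin{align}
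\gamma^{b-aN}(w+1)^N-\xi(T+1),&\qquad \xi=\zeta^N/\zeta',\label{eqn:first}\\
\gamma^{bN-a}(w+1)-\xi(T+1)^N,&\qquad \xi=\zeta/(\zeta')^N.\label{eqn:second}
\end{align}
\end{prop}

Theorem \ref{thm:intro} and its refinement follow at once.

\begin{theorem}\label{thm:main}
If $L_{p,i}$ vanishes at infinitely many critical points, then it has a toroidal factor. If infinitely many of these points are central, as is automatic for a family which is new away from $p$, then the factor can be taken to be
$$
\gamma^{K/2-KN}(w+1)^N-\xi(T+1)\quad\text{or}\quad\gamma^{KN/2-K}(w+1)-\xi(T+1)^N,
$$
with $K\geq0$ an even integer, $N\in\Zp$ and $\xi\in\mu_{p^\infty}$.
\end{theorem}

\begin{proof}
The critical zeroes have the form \eqref{eqn:point} with $(a,b)=(k-2,j-1)$, and $a-2b\in\{0,1,2\}$ by Proposition \ref{prop:central}. So Proposition \ref{prop:rigidity} applies. For the second claim, let $\Sigma$ consist of the central zeroes, for which $(a,b)=(K,K/2)$ with $K=k-2$.
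\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigidity}]
Exchanging $w$ and $T$ exchanges \eqref{eqn:first} and \eqref{eqn:second} up to units, so we are free to do so. For $N\in\Zp$ and $c\in1+\im$, set
$$
C_{N,c}=\{(w,T)\in\im^2 : T+1=c(w+1)^N\}.
$$
The point \eqref{eqn:point} lies on $C_{N,c}$ exactly when
\begin{equation}\label{eqn:c}
c=\gamma^{b-aN}\zeta'/\zeta^N,
\end{equation}
and then \eqref{eqn:first} is $\xi\bigl(c(w+1)^N-(T+1)\bigr)$ and $\Qp(c)=\Qp(\xi)$. By Lemma \ref{lemma:bound} below, it suffices to find one $N$ such that, for every $m$, some curve $C_{N,c}$ through a point of $\Sigma$ contains at least $p^m$ zeroes of $F$.

Suppose first that only finitely many pairs $(\zeta,\zeta')$ occur. Then infinitely many points of $\Sigma$ have the same $(\zeta,\zeta')$ and have $(a,b)$ on the same line. After a possible exchange of variables, $b-aN$ is constant on this line for some $N\in\Zp$. By \eqref{eqn:c}, all these points lie on one curve $C_{N,c}$.

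Otherwise, choose a sequence of points $P_n\in\Sigma$ with distinct pairs $(\zeta_n,\zeta_n')$. Of any two $p$-power roots of unity, one is a power of the other. After a possible exchange of variables and passage to a subsequence, we thus have $\zeta_n'=\zeta_n^{N_n}$ for integers $N_n$ which converge to some $N\in\Zp$. The order of $\zeta_n$ tends to infinity, because the pairs are distinct.

Given $m$, fix $n$ such that $N_n\equiv N\pmod{p^m}$ and $\zeta_n$ has order greater than $p^m$. For each $\eta\in\mu_{p^m}$, the roots of unity $\zeta_n$ and $\eta\zeta_n$ have the same order. So there is $\sigma\in\Gal(\Qp(\zeta_n)/\Qp)$ with
$$
\sigma(\zeta_n)=\eta\zeta_n,\qquad\text{and hence}\qquad\sigma(\zeta_n')=\eta^{N_n}\zeta_n'=\eta^N\zeta_n'.
$$
Now $\sigma(P_n)$ is a zero of $F$, since $\sigma$ is continuous and fixes $\Zp$. By \eqref{eqn:c}, it lies on the same curve $C_{N,c}$ as $P_n$. As $\eta$ varies, we obtain $p^m$ distinct zeroes on that curve.
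\end{proof}

It remains to prove the lemma.

\begin{lemma}\label{lemma:bound}
Let $F\in\Zp[[w,T]]$ and $N\in\Zp$. There is an integer $r$ such that the following holds for every $c\in1+\im$. If $F$ has more than $r$ zeroes on $C_{N,c}$, then $c(w+1)^N-(T+1)$ divides $F$ in $\calO[[w,T]]$, where $\calO$ is the ring of integers of $\Qp(c)$.
\end{lemma}

\begin{proof}
Introduce a variable $z$ and expand
$$
F\bigl(w,\ (z+1)(w+1)^N-1\bigr)=\sum_{n\geq0}g_n(z)w^n,\qquad g_n\in\Zp[[z]].
$$
Since $\Zp[[z]]$ is Noetherian, there is an $r$ such that every $g_n$ lies in the ideal $(g_0,\dots,g_r)$.

Given $c$, put $\theta=c(w+1)^N-1$, an element of the maximal ideal of $\calO[[w]]$. Setting $z=c-1$ gives
$$
h(w):=F(w,\theta)=\sum_{n\geq0}g_n(c-1)w^n\in\calO[[w]].
$$
Every coefficient of $h$ is an $\calO$-linear combination of those of index at most $r$. So if $h\neq0$, one of the latter has minimal valuation, and $h$ has at most $r$ zeroes in $\im$ by Theorem \ref{thm:weierstrass}. But distinct zeroes of $F$ on $C_{N,c}$ give distinct zeroes of $h$. If there are more than $r$ of them, then $h=0$. Writing $F=\sum F_n(w)T^n$, we conclude that $F=\sum F_n(w)(T^n-\theta^n)$ is divisible by $T-\theta$ in the complete local ring $\calO[[w,T]]$.
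\end{proof}

\begin{remark}
The integer $r$ must depend on $N$: the series $F=T$ has exactly $p^m$ zeroes on $C_{p^m,1}$. This is why the varying exponents $N_n$ are replaced by their limit. The replacement introduces no error, because we only use conjugates which differ from $\zeta_n$ by an element of $\mu_{p^m}$.
\end{remark}

\begin{remark}
The same proof allows $F$ to have coefficients in the ring of integers of a finite extension $E$ of $\Qp$. Indeed, $\Gal(E(\mu_{p^\infty})/E)$ contains $1+p^e\Zp$ for some $e\geq1$, and it is enough to take $\zeta_n$ of order at least $p^{m+e}$.
\end{remark}

\section{Ruling out toroidal factors}\label{sec:excluding}

The finiteness results of \cite[Theorem 1.2]{PS} come from checking that a power series is not divisible by $p$ at any torsion point of a given order. That test is justified in \cite[Proposition 5.2]{PS}, under a hypothesis on the $\mu$-invariant and for an order which is large in terms of the $\lambda$-invariant. The following version needs neither condition, and it bounds the conductors of the zeroes. By the order of a pair $(\zeta,\zeta')$ we mean its order in $\mu_{p^\infty}^2$, and we normalize $\ord_p(p)=1$.

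\begin{prop}\label{prop:test}
Let $F\in\Zp[[w,T]]$ and $m\geq1$. Assume that $\ord_pF(\eta-1,\eta'-1)<1$ for all pairs $(\eta,\eta')$ of order $p^m$. Then $F$ has no zero \eqref{eqn:point} with $(\zeta,\zeta')$ of order at least $p^m$, and only finitely many zeroes \eqref{eqn:point} with $a=2b$.
\end{prop}

\begin{proof}
Suppose that $F$ has a zero \eqref{eqn:point} with $(\zeta,\zeta')$ of order $p^n\geq p^m$. By symmetry we may assume $\zeta'=\zeta^N$ with $N\in\Z$. Put $h(w)=F(w,(w+1)^N-1)$ and $d=(p-1)p^{n-1}$. Since $\gamma\equiv1\pmod p$, we have $h(\zeta-1)\in p\Zp[\zeta]$. The map $w\mapsto\zeta-1$ identifies $\Fp[[w]]/(w^d)$ with $\Zp[\zeta]/(p)$, so $h\in(p,w^d)$. If $\eta$ has order $p^m$, then $\ord_p(\eta-1)\geq1/d$. Hence $h(\eta-1)=F(\eta-1,\eta^N-1)$ has valuation at least $1$, contrary to assumption.

If there were infinitely many zeroes with $a=2b$, then $F$ would have a toroidal factor by Proposition \ref{prop:rigidity}. Such a factor vanishes at points \eqref{eqn:point} with $(\zeta,\zeta')$ of arbitrarily large order, which we have just excluded.
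\end{proof}

\begin{example}
Take the $3$-adic family of tame level $5$, twisted by the quadratic character of conductor $29$. According to \cite[Example 6.1]{PS}, one branch is a unit, and the other has valuation at most $7/18$ at a set of pairs meeting every Galois orbit of order $27$. We have not repeated this computation. Granting it, Proposition \ref{prop:test} shows that a critical value in this family is non-zero whenever $\epsilon(\gamma)$ or $\chi(\gamma)$ has order at least $27$.
\end{example}

\end{document}
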